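\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,algpseudocode,algorithm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Sb}{\overline{S}}
\newcommand{\alg}{\mathsf{Split}}

\begin{document}

\title[Short Proofs of a Separator Theorem and a CSP-SAT Bound]{Short Proofs of a Hypergraph Separator Theorem and a CSP-SAT Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Kouck\'y, R\"odl and Talebanfard. Let $\epsilon_r=(1-2^{-1/r})^r$ and $k\in o(\sqrt m)$. Their main result is that an $m$-variable $(d,k)$-CSP with at most $r$ occurrences of each variable can be solved in time $d^{(1-\epsilon_r)m+o(m)}$. We derive this from one averaging step, without any separator theorem. The resulting algorithm is deterministic for every $d\ge2$, has larger savings, and works for all $k\in o(m)$. Their second result is that a hypergraph with $m$ hyperedges of size at most $r$ and maximum degree $k$ has a balanced separator of size at most $(\frac12-\epsilon_r)m+o(m)$. We prove this by shifting weight between non-adjacent vertices, which finds the separator in deterministic polynomial time. Neither proof uses a concentration inequality or a variance estimate.
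\end{abstract}

\maketitle

\section{Introduction}

An instance of $(d,k)$-SAT, called a $(d,k)$-CSP, has $m$ variables with values in an alphabet of size $d$ and a list of constraints, each given by a truth table on at most $k$ variables. We ask whether some assignment satisfies all the constraints. Trying every assignment takes about $d^m$ steps, and an algorithm that needs only $d^{(1-\epsilon)m}$ is said to have {\it savings} $\epsilon$.

The savings of Sch\"oning's algorithm~\cite{Sch99} tend to zero as $d$ grows. For Boolean instances whose variables have few occurrences there are algorithms of Wahlstr\"om~\cite{Wah05} and of Chen and Santhanam~\cite{CS15}. Kouck\'y, R\"odl and Talebanfard~\cite{KRT21} showed that few occurrences give savings independent of both $d$ and $k$.\footnote{Two recent preprints, discussed in~\cite{Gas26}, claim a subexponential algorithm for \#3-SAT. Nothing here depends on them, and we allow $d$ and $k$ to grow with $m$.} Throughout, $r\ge2$ is a fixed integer and
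$$\epsilon_r:=(1-2^{-1/r})^r.$$

\begin{thm}[Main result of~\cite{KRT21}, informal]
\label{thm:main}
For $k\in o(\sqrt m)$, a $(d,k)$-CSP on $m$ variables, each occurring in at most $r$ constraints, can be solved in time $d^{(1-\epsilon_r)m+o(m)}$.
\end{thm}

They view the constraints as vertices and the variables as hyperedges, and branch on the variables supplied by the following theorem.

\begin{thm}[Separator theorem of~\cite{KRT21}, informal]
\label{thm:sep-informal}
Suppose a hypergraph has $m$ hyperedges of size at most $r$ and maximum degree $o(\sqrt m)$. Then deleting at most $(\frac12-\epsilon_r)m+o(m)$ suitable hyperedges leaves no component with more than $m/2$ hyperedges.
\end{thm}

They also show that this constant is optimal. Their proof of Theorem~\ref{thm:sep-informal} pads the hypergraph to make it uniform, samples a biased random set of vertices, and applies a concentration inequality of Alon, Kim and Spencer~\cite{AKS97} to two edge counts. The deterministic version searches through all candidate separators. For $d=2$ this search dominates the running time, so the savings are $\epsilon_r$ with randomness and $2\epsilon_r^2$ without it.

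Concentration is used there to make two edge counts good at the same time. We avoid it by keeping one count under control {\it by construction}, so that only the other has to be optimized. This gives independent proofs of the two theorems.

\bigskip
\noindent{\bf The main result by averaging.} It suffices to split the constraints into two classes, each of which misses a constant fraction of the variables. A class of total arity about $4m/5$ automatically misses about $m/5$ variables. We list a constant number of such classes, and on average the complement of a listed class also misses a constant fraction. The whole proof consists of Proposition~\ref{prp:split} and Lemma~\ref{lm:avg}. It yields Theorem~\ref{thm:csp}, which is deterministic for all $d\ge2$, has savings greater than $\epsilon_r$, and only assumes $k\in o(m)$.

\bigskip
\noindent{\bf The separator theorem by shifting.} We place each vertex fractionally on both sides of a partition. If two vertices share no hyperedge, the edge counts of the two sides are affine in their weights. We can then push one of the two vertices entirely to one side while one count stays fixed and the other does not drop. When this is no longer possible, the undecided vertices lie in a single neighborhood and can be ignored. The result is Theorem~\ref{thm:sep}, in which the separator is found in deterministic polynomial time and the error term does not depend on $m$. The same argument improves the tree-like resolution bounds of~\cite{KRT21}, see Section~\ref{sec:res}.

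\bigskip
\noindent{\bf Earlier work.} Both devices are old, and our contribution is to show that they suffice here. Choosing a few groups by averaging comes from lower bounds for branching programs with bounded repetition, see Okol'nishnikova~\cite{Oko93} and Jukna~\cite{Juk95}. Nagao, Seto and Teruyama~\cite{NST17} use a related decomposition to decide satisfiability of such programs. Shifting weight between non-adjacent vertices is due to Motzkin and Straus~\cite{MS65} and, for hypergraphs, Frankl and R\"odl~\cite{FR84}. Rounding along a line that preserves a constraint is the method of Beck and Fiala~\cite{BF81} and of pipage rounding~\cite{AS04}.

Closest to our Lemma~\ref{lm:shift} is the work of Bollob\'as and Scott~\cite{BS04}, who show that for bounded degrees the expected edge counts of a random partition can be attained up to an additive constant. Lin and Zeng~\cite{LZ26} recently used a related rounding of multilinear polynomials for judicious partitions. For the unbiased case $p=\frac12$, a version of the lemma with error $O(\sqrt{km})$ follows from a second moment argument of Beame, Jayram and Saks~\cite{BJS01}. Such an argument could also replace the concentration inequality in~\cite{KRT21}, but it needs a variance estimate and then a derandomization. The proofs below need neither.

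\section{Preliminaries}

Hyperedges are non-empty and may be repeated, in which case they are counted with multiplicity. The {\it rank} of a hypergraph $H=(V,E)$ is the largest size of a hyperedge, and the {\it degree} of a vertex is the number of hyperedges containing it. We assume $m:=|E|\ge1$. For $S\subseteq V$ we write $\Sb=V\setminus S$, and we let $e(S)$ be the number of hyperedges contained in $S$. Thus exactly $m-e(\Sb)$ hyperedges meet $S$.

The following standard fact is needed only in Section~\ref{sec:res}. A {\it decision tree} for an unsatisfiable CNF queries variables until the answers falsify a clause. It can be converted into a tree-like resolution refutation of at most the same size, with polynomial work per node. To do so, label each leaf by its falsified clause. Label an inner node by the resolvent of its children's labels if both contain the queried variable, and otherwise by a child's label that does not contain it. Every label is falsified by the answers leading to it, so the root receives the empty clause.

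\section{The Separator Theorem}
\label{sec:sep}

\begin{defi}[\cite{KRT21}]
A set $R\subseteq E$ is a {\it balanced separator} of $H=(V,E)$ if no connected component of $(V,E\setminus R)$ has more than $|E|/2$ hyperedges.
\end{defi}

We first find a partition with many hyperedges on each side.

\begin{lem}
\label{lm:shift}
Let $H=(V,E)$ have $m$ hyperedges, rank at most $r$ and maximum degree at most $k$. For every $p\in[0,1]$ there is a set $S\subseteq V$ with
$$e(S)\ge p^rm-rk^2\qquad\text{and}\qquad e(\Sb)\ge(1-p)^rm-rk^2.$$
For rational $p$ it can be found in deterministic polynomial time.
\end{lem}

\begin{proof}
For $x\in[0,1]^V$ let
$$f(x):=\sum_{e\in E}\prod_{v\in e}x_v\qquad\text{and}\qquad g(x):=\sum_{e\in E}\prod_{v\in e}(1-x_v).$$
Start at $x=(p,\dots,p)$, where $f\ge p^rm$ and $g\ge(1-p)^rm$. Call $v$ {\it fractional} if $0<x_v<1$.

Let $u$ be fractional, and suppose that another fractional vertex $v$ shares no hyperedge with $u$. With the other coordinates fixed, $f$ and $g$ are affine functions of $(x_u,x_v)$. In this plane, take a line through the current point on which $f$ is constant. Follow it in a direction in which $g$ does not decrease, until $x_u$ or $x_v$ reaches $0$ or $1$. Now let $u$ be the member of the pair that is still fractional, or any fractional vertex if neither is, and repeat.

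After at most $|V|$ moves, either no vertex is fractional or every other fractional vertex shares a hyperedge with $u$. So at most $1+(r-1)k\le rk$ vertices are fractional. They meet at most $rk^2$ hyperedges, each contributing at most $1$ to $f$ and to $g$. With $S:=\{v:x_v=1\}$, the remaining hyperedges contribute at most $e(S)$ to $f$ and at most $e(\Sb)$ to $g$. This proves both inequalities.

For the running time we only have to check that the numbers stay short. Between moves, every coordinate except $x_u$ is $0$, $1$ or $p$. If $f$ has slope zero in one of $x_u,x_v$, we move that coordinate alone, and no new fractional value arises. Otherwise a coordinate left fractional is the unique solution of the linear equation $f(x)=f(p,\dots,p)$. Its coefficients are multiples of $N^{-r}$ in $[0,m]$, where $N$ is the denominator of $p$. Hence all numbers have $O(\log m+r\log N)$ bits.
\end{proof}

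\begin{thm}
\label{thm:sep}
Every hypergraph with $m$ hyperedges, rank at most $r$ and maximum degree at most $k$ has a balanced separator of size at most
$$\left(\tfrac12-\epsilon_r\right)m+2rk^2+1,$$
and one can be found in deterministic polynomial time.
\end{thm}

For $k\in o(\sqrt m)$ the error term is $o(m)$, which gives Theorem~\ref{thm:sep-informal} together with both algorithmic claims made for it in~\cite{KRT21}. Their explicit error term $O(k\sqrt m)$ follows too, since $k^2\le k\sqrt m$ for $k\le\sqrt m$, and for larger $k$ one may delete every hyperedge.

\begin{proof}
Let $p$ be $2^{-1/r}$ rounded up to a multiple of $1/(rm)$. Then $p^r\ge\frac12$, and $(1-p)^r\ge\epsilon_r-1/m$ because $t^r$ has slope at most $r$ on $[0,1]$. Take $S$ from Lemma~\ref{lm:shift}. Keep $\min\{e(S),\lfloor m/2\rfloor\}$ hyperedges inside $S$ and $\min\{e(\Sb),\lfloor m/2\rfloor\}$ inside $\Sb$, and let $R$ consist of all the others. Every remaining component lies within $S$ or within $\Sb$, so $R$ is a balanced separator. As $\epsilon_r<\frac12$, we have kept at least $(m/2-rk^2)+(\epsilon_rm-1-rk^2)$ hyperedges.
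\end{proof}

\section{A CSP-SAT Algorithm without Separators}
\label{sec:csp}

Let $\Psi$ be a $(d,k)$-CSP on $m$ variables, with $d\ge2$. Its {\it variable frequency} is the maximum number of constraints in which one variable occurs. We may assume that every constraint has a variable, since constant constraints can be evaluated at once. We may also assume that every variable occurs, since an unused one can be given a unary constraint that is always true.

As in~\cite{KRT21}, let $H_\Psi$ be the hypergraph whose vertices are the constraints and which has, for each variable, one hyperedge consisting of the constraints in which it occurs. If the variable frequency is at most $r$, then $H_\Psi$ has $m$ hyperedges, rank at most $r$ and maximum degree at most $k$. Every set $S$ of constraints gives an algorithm.

\begin{algorithm}[ht]
\caption{$\alg(\Psi,S)$}
\begin{algorithmic}
\State Let $X_1$ and $X_2$ be the sets of variables occurring in $S$ and in $\Sb$, respectively.
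\ForAll{assignments $\rho$ to $X_1\cap X_2$}
\State Search all extensions of $\rho$ to $X_1$ for one that satisfies $S$.
\State Search all extensions of $\rho$ to $X_2$ for one that satisfies $\Sb$.
\If{both searches succeed} \Return satisfiable.
\EndIf
\EndFor
\State \Return unsatisfiable.
\end{algorithmic}
\end{algorithm}

\begin{prop}
\label{prp:split}
$\alg(\Psi,S)$ decides whether $\Psi$ is satisfiable in time
$$|\Psi|^{O(1)}\,d^{\,m-\min\{e(S),\,e(\Sb)\}}.$$
\end{prop}

\begin{proof}
Two successful extensions of $\rho$ agree on their common variables, so together they satisfy $\Psi$. Conversely, a satisfying assignment restricts to two such extensions. In total the algorithm tests at most $d^{|X_1|}+d^{|X_2|}$ assignments, and $|X_1|=m-e(\Sb)$, $|X_2|=m-e(S)$.
\end{proof}

A good set $S$ can be found by averaging.

\begin{lem}
\label{lm:avg}
Let $H$ have $m$ hyperedges, rank at most $r$ and maximum degree at most $k$. In deterministic polynomial time one can find a set $S$ of vertices with
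$$e(S)\ge(0.7/r)^rm\qquad\text{and}\qquad e(\Sb)\ge m/5-8rk.$$
\end{lem}

\begin{proof}
Distribute the vertices one by one among $10r^2$ groups, always adding to a group whose sum of degrees is currently smallest. All the degrees sum to at most $rm$, so each group ends with a sum of at most $m/(10r)+k$. Hence {\it every} union $S$ of $8r$ groups meets at most $4m/5+8rk$ hyperedges, and so satisfies the second inequality.

Each hyperedge is covered by some $r$ groups. Among all choices of $8r$ groups, the fraction that include these $r$ groups is
$$\prod_{i=0}^{r-1}\frac{8r-i}{10r^2-i}\ge\left(\frac{7r}{10r^2}\right)^r=(0.7/r)^r.$$
So the first inequality holds on average, and therefore for some choice. The number of choices depends only on $r$, and we try them all.
\end{proof}

This gives the main result, in a stronger form.

\begin{thm}
\label{thm:csp}
Let $r\ge2$ be fixed, $d\ge2$ and $k\in o(m)$. Satisfiability of an $m$-variable $(d,k)$-CSP with variable frequency at most $r$ can be decided deterministically in time $d^{(1-\delta_r)m+o(m)}$, where $\delta_r:=(0.7/r)^r>\epsilon_r$.
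\end{thm}

\begin{proof}
Apply Lemma~\ref{lm:avg} to $H_\Psi$ and run $\alg(\Psi,S)$. Since $\delta_r\le0.35^2<1/5$, both $e(S)$ and $e(\Sb)$ are at least $\delta_rm-o(m)$. The input consists of at most $rm$ tables with at most $d^k$ rows each, so $|\Psi|^{O(1)}=d^{o(m)}$, and Proposition~\ref{prp:split} gives the running time. Finally, $1-2^{-1/r}\le(\ln2)/r<0.7/r$, so $\delta_r>\epsilon_r$.
\end{proof}

\noindent{\bf Remark.} The same time bound holds for \#CSP-SAT and Max-CSP-SAT. For the former, multiply the numbers of successful extensions on the two sides and sum over $\rho$. For the latter, add the largest numbers of constraints that can be satisfied on the two sides and maximize over $\rho$.

\medskip
Nothing from Section~\ref{sec:sep} has been used so far in this section. In the original range of $k$, Lemma~\ref{lm:shift} increases the savings further.

\begin{cor}
If $k\in o(\sqrt m)$, then Theorem~\ref{thm:csp} holds with $2^{-r}$ in place of $\delta_r$.
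\end{cor}

\begin{proof}
Run $\alg(\Psi,S)$ with the set $S$ that Lemma~\ref{lm:shift} gives for $p=\frac12$.
\end{proof}

\section{Constructing Tree-like Resolution Refutations}
\label{sec:res}

The CNF representation of a $(2,k)$-CSP has one clause for each falsifying row of each truth table. On an unsatisfiable instance, a run of $\alg$ describes a refutation of this CNF.

\begin{thm}
\label{thm:res}
Let $r\ge2$ be fixed and $k\in o(\sqrt m)$. Given an unsatisfiable $m$-variable $(2,k)$-CSP $\Psi$ with variable frequency at most $r$, a tree-like resolution refutation of its CNF representation can be constructed deterministically in time $2^{(1-2^{-r})m+o(m)}$.
\end{thm}

\begin{proof}
Take $S$ from Lemma~\ref{lm:shift} with $p=\frac12$, and build a decision tree that first queries $X_1\cap X_2$. For each outcome $\rho$, one of the two searches in $\alg(\Psi,S)$ fails. Query the remaining variables of that side. Every resulting assignment violates a constraint of that side, and hence falsifies a clause. The depth is at most $\max\{|X_1|,|X_2|\}\le(1-2^{-r})m+rk^2$. Running $\alg$, building the tree and converting it into a refutation all fit within the stated time.
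\end{proof}

A Tseitin formula on a graph has a variable for each edge and a parity constraint for each vertex, so its variable frequency is $2$. For graphs with $m$ edges and maximum degree $o(\sqrt m)$, Theorem~\ref{thm:res} therefore refutes unsatisfiable Tseitin formulas in time $2^{3m/4+o(m)}$. The separate recursive construction in~\cite{KRT21} has $1-2\epsilon_2\approx0.828$ in place of $3/4$.

\section{Conclusion}

Savings independent of the alphabet need only a degree count and an average, and the optimal separator constant needs only the fact that edge counts are affine in the weights of two non-adjacent vertices. We leave two problems.

\begin{enumerate}
\item Find an equally short proof of Theorem~\ref{thm:sep} with error term $O(k)$. A star, where $k=m$ and half of the edges must be deleted, shows that no smaller order in $k$ is possible.
\item Determine the best savings in Theorem~\ref{thm:res} as a function of $r$.
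\end{enumerate}

\end{document}
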